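\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\g{\mathfrak g}\def\fk{\mathfrak k}\def\fn{\mathfrak n}\def\fz{\mathfrak z}
\def\fd{\mathfrak d}\def\fG{\mathfrak G}\def\fh{\mathfrak h}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\cM{\mathcal M}\def\cP{\mathcal P}\def\cT{\mathcal T}\def\cZ{\mathcal Z}
\def\sS{\mathsf s}\def\sT{\mathsf t}\def\dd{\mathrm d}
\def\Ad{\mathrm{Ad}}\def\pr{\mathrm{pr}}\def\SU{\mathrm{SU}}
\def\tl{\tilde\ell}\def\tih{\tilde h}\def\Dl{\underline\Delta}
\def\la{\langle}\def\ra{\rangle}

\title{Polyhedron phase space from Poisson 2-groups\\ with an arbitrary $t$-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

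\begin{document}
\maketitle

\begin{abstract}
We construct a phase space for a cell decomposition of an oriented 3-manifold, decorated by a Poisson 2-group with an arbitrary $t$-map. This removes the restriction to a trivial $t$-map, and so to abelian faces, in the construction of Girelli, Laudonio and Tsimiklis. We prove that the constraints are first class for every Lie 2-bi-algebra. When the underlying matched pair of groups factorizes globally, we also carry out the reduction. Over the regular part of a moduli space of flat connections, the result is its cotangent bundle coupled to one Heisenberg double per boundary edge. For a polyhedron the whole moduli space is regular. The phase space depends on the interior of the decomposition only through the number of vertices, and not at all once 2-flatness is imposed. Non-commutative edge variables survive the reduction on the boundary, but not in the bulk.
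\end{abstract}

\tableofcontents

\section{Introduction}

Four dimensional topological theories of BF type can be written as gauge theories for a 2-group \cite{GPP}. This is attractive for discrete gravity, because a 2-group decorates the edges of a triangulation as well as its faces, and so gives direct access to lengths. Before quantizing these decorations, one needs their classical phase space.

For the undeformed Poincar\'e and Euclidean 2-groups such a phase space was found in \cite{ADGRT,GT}. Girelli, Laudonio and Tsimiklis \cite{GLT} extended it to 2-groups with a non-trivial Poisson structure. They attach a Heisenberg double to every pair made of a face and one of its edges, and glue these doubles by symplectic reduction. Their 2-groups are \emph{skeletal}, meaning that the $t$-map is trivial. Faces are then abelian and edge variables Poisson commute. The first open question of \cite{GLT} is how to allow a non-trivial $t$-map, and it is suggested there that this could make lengths discrete. The reduced space is introduced in \cite{GLT} as a definition, and its smoothness and its dependence on the triangulation are not determined.

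Several ingredients are available for general $t$. The double of a Lie 2-bi-algebra \cite{BSZ,CSX1} is the symmetry of the continuum theory \cite{CG}, whose constraints and corner brackets are studied in \cite{MOV,Lan}. \'Alvarez \cite{Alv} obtained symplectic groupoids integrating Poisson 2-groups. Chen \cite{Chen} set up a lattice quantization of 4d 2-Chern--Simons theory in terms of Hopf categories. To our knowledge, none of these works gives a finite dimensional phase space for a 3d cell complex.

\medskip

We answer the question of \cite{GLT}. The obstacle is that for $t\neq0$ the gluing of edges and the gluing of dual links no longer commute. However, each of these variables now comes in two copies, the source and the target of a 2-group element, and sources commute with targets. We therefore \emph{glue edges at the source and links at the target}. This leads to two results.
\begin{itemize}
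\item For every Lie 2-bi-algebra and every cell decomposition, the gluing, 1-Gauss and 2-flatness constraints are first class (Theorem \ref{thm:first}).
\item If the matched pair of groups factorizes globally, the reduced space is given explicitly by \eqref{model} (Theorem \ref{thm:main}). This identification, and the invariance under changes of triangulation that follows from it, go beyond \cite{GLT} even for $t=0$.
\end{itemize}
Placing one coisotropic condition at each end of a symplectic groupoid is an idea from the Poisson sigma model with branes \cite{CF}. The new steps here are its use on a 3d complex, the treatment of the closure constraints and the global reduction.

\medskip

Section \ref{sec:tool} collects what we need about 2-groups and their doubles. Section \ref{sec:main} contains the construction and both theorems, and Section \ref{sec:ex} gives examples. The concluding section lists what remains open.

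\section{Mathematical tool box}\label{sec:tool}

The material of this section is known in various forms. We fix conventions and derive the formulas used later. Lie algebras are real and finite dimensional.

\subsection{Lie 2-bi-algebras and their double}

By \cite{CSX1}, a Lie 2-bi-algebra is a pair of infinitesimal crossed modules
\[
t:\g_2^*\to\g_1,\qquad -t^T:\g_1^*\to\g_2,
\]
such that the actions dual to theirs make $(\g_1,\g_2)$ a matched pair. Lie 2-bi-algebras correspond to simply connected Poisson 2-groups \cite{CSX2}. Thus $\fk=\g_1\oplus\g_2$ is a Lie algebra, and the crossed module actions are restrictions of its coadjoint action $(x\cdot\alpha)(x')=-\alpha([x,x'])$. Here $\g_2^*\subset\fk^*$ is the annihilator of $\g_1$, and $\g_1^*$ that of $\g_2$. Let $\sigma:\fk^*\to\fk$ be the symmetric map equal to $t$ on $\g_2^*$ and to $t^T$ on $\g_1^*$.

\begin{lemma}\label{lem:sigma}
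The map $\sigma$ is invariant: $\sigma(x\cdot\alpha)=[x,\sigma\alpha]$ and $\sigma\alpha\cdot\alpha'=-\sigma\alpha'\cdot\alpha$. Conversely, an invariant symmetric $\sigma$ with $\sigma(\g_2^*)\subset\g_1$ and $\sigma(\g_1^*)\subset\g_2$ defines a Lie 2-bi-algebra.
\end{lemma}
\begin{proof}
Each identity is equivalent to $\alpha([x,\sigma\alpha'])+\alpha'([x,\sigma\alpha])=0$ for all $x,\alpha,\alpha'$. Let $x\in\g_1$. If $\alpha,\alpha'\in\g_2^*$, both terms vanish. If $\alpha\in\g_2^*$ and $\alpha'\in\g_1^*$, this is the equivariance of $t$. If $\alpha,\alpha'\in\g_1^*$, it is the antisymmetry of $[\alpha,\alpha']=-t^T\alpha\cdot\alpha'$. The case $x\in\g_2$ is symmetric. Conversely, the two identities restrict to the crossed module axioms.
\end{proof}

\paragraph{The double.}
The bracket $[\alpha,\alpha']=\sigma\alpha\cdot\alpha'$ makes $\sigma:\fk^*\to\fk$ a crossed module. Its semi-direct sum $\fd=\fk\ltimes\fk^*$ is Drinfeld's double of $(\fk,\sigma)$, see \cite{LM}. It has source and target homomorphisms and a non-degenerate pairing,
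\[
\sS(x,\alpha)=x,\qquad \sT(x,\alpha)=x+\sigma\alpha,\qquad
\la(x,\alpha),(x',\alpha')\ra=\alpha(x')+\alpha'(x)+\alpha(\sigma\alpha').
\]
The pairing is invariant under $\fk$, and also under $\fk^*$ since $\la[(0,\alpha),X],Y\ra=\alpha([\sT X,\sT Y])$. The subalgebras $\fG=\g_1\oplus\g_2^*$ and $\fG^*=\g_2\oplus\g_1^*$ are isotropic and complementary, so $(\fd,\fG,\fG^*)$ is a Manin triple. If $\sS X=\sT X'$, the vertical product is $X\diamond X'=X-\sS X+X'$. Expanding the pairing gives
\begin{gather}
\la(0,\alpha),X\ra=\alpha(\sT X),\qquad \la(-\sigma\alpha,\alpha),X\ra=\alpha(\sS X),\label{kernels}\\
\la X\diamond X',Y\diamond Y'\ra=\la X,Y\ra+\la X',Y'\ra.\label{mult}
\end{gather}

\paragraph{Groups.}
Let $K,G_1,G_2,\cD,\cG,\cG^*$ be the simply connected groups of $\fk,\g_1,\g_2,\fd,\fG,\fG^*$. Then $\cD$, $\cG$ and $\cG^*$ are 2-groups over $K$, $G_1$ and $G_2$, and we view the latter as subgroups of units. The two original crossed modules are
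\[
\sT:\ G_2^*=\ker\sS|_{\cG}\to G_1,\qquad \sS:\ G_1^*=\ker\sT|_{\cG^*}\to G_2 .
\]
The vertical product $g\diamond g'=g\,\sS(g)^{-1}g'$ is defined when $\sS(g)=\sT(g')$. In any 2-group, $\ker\sS$ commutes with $\ker\sT$, and the interchange law $(g\diamond g')(k\diamond k')=(gk)\diamond(g'k')$ holds.

We use two standard facts about a simply connected Lie group \cite{HN}. Its connected normal subgroups are closed and simply connected, with simply connected quotient. Its second real cohomology vanishes. The first fact shows that $\ker\sS\cap\ker\sT$ is the vector group $\ker t$ in $\cG$, $\ker t^T$ in $\cG^*$, and $\fz=\ker t\oplus\ker t^T$ in $\cD$.

\subsection{Heisenberg double of a Poisson 2-group}

The \emph{atomic phase space} is the manifold of ribbons
\[
\cB=\{(\ell,h,\tih,\tl)\in\cG^*\times\cG\times\cG\times\cG^*:\ \ell h=\tih\tl\ \text{ in }\cD\}.
\]
The map $g=\ell h:\cB\to\cD$ is a local diffeomorphism. Let $\cB_0$ be the similar manifold of ribbons $\lambda u=\tilde u\tilde\lambda$ in $K$, with $u,\tilde u\in G_1$ and $\lambda,\tilde\lambda\in G_2$. Write $\Delta$ and $\Dl$ for the right and left Maurer--Cartan forms. By \cite{LW,AM}, the form
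\begin{equation}\label{Omega}
\Omega=\tfrac12\big(\la\Delta\ell\wedge\Delta\tih\ra+\la\Dl\tl\wedge\Dl h\ra\big)
\end{equation}
is symplectic and is additive under each of the following Lie groupoid products.
\begin{itemize}
\item \emph{Wedge fusion}: if $\tl_1=\ell_2$, form $(\ell_1,h_1h_2,\tih_1\tih_2,\tl_2)$. The units are $(\ell,1,1,\ell)$.
\item \emph{Face fusion}: if $h_1=\tih_2$, form $(\ell_1\ell_2,h_2,\tih_1,\tl_1\tl_2)$. The units are $(1,h,h,1)$.
\end{itemize}
The same products exist on $\cB_0$. The \emph{reversal} $(\ell,h,\tih,\tl)\mapsto(\tl^{-1},\tih^{-1},h^{-1},\ell^{-1})$ preserves $\Omega$.

\paragraph{Hamiltonian vector fields.}
Our conventions are $\iota_{X_H}\Omega=-\dd H$ and $\{H,H'\}=X_H(H')$. Differentiating the ribbon equation gives
\[
\xi:=\Delta\ell-\Delta\tih=\Ad_g(\Dl\tl-\Dl h),\qquad \Delta g=\Delta\ell+\Ad_g\Dl h .
\]
The form $\xi$ is a coframe, since it vanishes only when all four Maurer--Cartan forms do. We find
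\[
\la\Delta g(X),\xi(Y)\ra=-\la\Delta\ell(X),\Delta\tih(Y)\ra+\la\Dl h(X),\Dl\tl(Y)\ra .
\]
This is zero for $X=Y$, because the two expressions of $\xi$ have the same norm. It therefore equals its antisymmetrization, that is
\begin{equation}\label{coframe}
\Omega(X,Y)=-\la\Delta g(X),\xi(Y)\ra .
\end{equation}
Let $H$ be a function of $\ell$, with $\dd H=\la\zeta,\Delta\ell\ra$ and $\zeta\in\fG$. By \eqref{coframe}, $X_H$ is left multiplication of $g$ by $\zeta$. In components,
\begin{equation}\label{flow}
\dot\tl=0,\qquad \dot\tih=\zeta\tih,\qquad \dot h=\zeta'h,\qquad \dot\ell=\zeta\ell-\ell\zeta',
\qquad \zeta'=\pr_{\fG}\Ad_\ell^{-1}\zeta .
\end{equation}

Take for $H$ a function of $\lambda=\sS(\ell)$ with right differential $\alpha\in\g_2^*$. Then $\zeta=(-t\alpha,\alpha)$ by \eqref{kernels}. The flow moves $\sS(\tih)$ by $-t\alpha$ and fixes $\sT(\tih)$. This is the obstacle mentioned in the introduction, and the way around it.

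\begin{proposition}[compare \cite{Alv}]\label{prop:groupoid}
The componentwise product $\diamond$ makes $\cB$ a symplectic groupoid over $\cB_0$. It commutes with both fusions and with reversal.
\end{proposition}
\begin{proof}
By the interchange law, $\diamond$ preserves the ribbon equation and commutes with products and inverses. The source map is a submersion because $\sS:\cD\to K$ is one. The interchange law also gives $\Delta(g\diamond g')=\Delta g\diamond\Delta g'$, and likewise for $\Dl$. So $\Omega$ is additive under $\diamond$ by \eqref{mult}.
\end{proof}

As in every symplectic groupoid \cite{CDW}, the Hamiltonian vector field of a function $\chi\circ\sS$ is tangent to the $\sT$-fibres and left invariant. Its value at $x$ is $0_x\diamond\dot n$, where $\dot n$ is its value at the unit $\sS(x)$. The same holds for $\chi\circ\sT$ with the sides exchanged.

\section{Polyhedron phase space from general 2-groups}\label{sec:main}

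\subsection{General construction}

Let $M$ be a compact connected oriented 3-manifold, possibly with boundary. Let $\cT$ be a regular cell decomposition of $M$, for instance a triangulation or a single polyhedron. We place an \emph{interior node} in each 3-cell and a \emph{boundary node} on each boundary face. Each face has a dual \emph{link} joining the nodes on its two sides. The links around an interior edge bound its dual \emph{wedge}. We write $V$, $C$, $E_\partial$ and $F_\partial$ for the sets of vertices, interior nodes, boundary edges and boundary faces.

\paragraph{Atoms.}
An \emph{atom} is a pair $a=(e,f)$ of a face $f$ and an edge $e$ of $f$. Orienting the link of $f$ from $c$ to $c'$ orients $f$, and hence orients $e$, say from $v$ to $v'$. We attach a copy of $\cB$ to each atom, and the two orientations are related by reversal. Its four variables join \emph{corners}, which are incident pairs of a vertex and a node:
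\[
(v,c)\xrightarrow{\ \ell\ }(v',c)\xrightarrow{\ h\ }(v',c'),\qquad
(v,c)\xrightarrow{\ \tih\ }(v,c')\xrightarrow{\ \tl\ }(v',c').
\]
If $\cA$ is the set of atoms, we start from $\cB^\cA$. The sum of the symplectic forms is again denoted $\Omega$.

\paragraph{Gluing rules.}
The atoms of an oriented face follow each other cyclically. The atoms of an oriented edge form a cycle if the edge is interior, and a chain between two boundary nodes otherwise. We define two subsets of $\cB^\cA$.
\begin{itemize}
\item $Q_F(\cB)$: the atoms of each face are composable for face fusion, and their product is a unit.
\item $Q_E(\cB)$: the atoms of each edge are composable for wedge fusion, and their product $\kappa_e$ is a unit if $e$ is interior.
\end{itemize}
These conditions do not depend on orientations or starting points. They also define $Q_F(\cB_0)$ and $Q_E(\cB_0)$. By Proposition \ref{prop:groupoid}, $Q_F(\cB)$ and $Q_E(\cB)$ are subgroupoids for $\diamond$ over these. We orient the boundary edges once and for all, and put $\kappa=(\kappa_e)_{e\in E_\partial}$.

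The \emph{gluing constraints} define
\begin{equation}\label{gluing}
\cZ_0=\{x\in\cB^\cA:\ \sS(x)\in Q_E(\cB_0),\quad \sT(x)\in Q_F(\cB_0)\}.
\end{equation}
On $\cZ_0$, an edge seen from a node has a well defined decoration $\lambda=\sS(\ell)\in G_2$. A link seen from a vertex has a well defined decoration $u=\sT(\tih)\in G_1$. For a face $f$ or a wedge $w$ with atoms $1,\dots,r$, set
\[
\beta_f=\ell_1\cdots\ell_r\in G_1^*,\qquad y_w=\tih_1\cdots\tih_r\in G_2^* .
\]
These lie in $\ker\sT$ and $\ker\sS$ respectively by \eqref{gluing}, and they satisfy
\[
\sS(\beta_f)=\lambda(\partial f),\qquad \sT(y_w)=u(\partial w).
\]
These are the fake flatness conditions of 2-gauge theory, on $\cT$ and on its dual.

\paragraph{Closure constraints.}
For $c\in C$, let $\cA_c$ be the set of atoms on the faces of its 3-cell, oriented away from $c$. Choose a root vertex $v_0$ of the cell. The boundary of the cell is a sphere, so we can order the faces and choose edge paths $\gamma_f$ from $v_0$ to $f$ such that $\prod_f\gamma_f\,\partial f\,\gamma_f^{-1}$ is trivial in the free groupoid on the edges. With $\partial f$ and $\beta_f$ based at the end of $\gamma_f$, define
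\begin{equation}\label{gauss}
J_c=\prod_f\lambda(\gamma_f)\,\beta_f\,\lambda(\gamma_f)^{-1}.
\end{equation}
On $\cZ_0$ it takes values in $\ker t^T$. Reading each $\lambda$ from one of the two atoms on its edge extends $J_c$ to a $\cG^*$-valued function of $(\ell_a)_{a\in\cA_c}$. The \emph{1-Gauss constraint} is $J_c=1$.

There is a \emph{mirror} symmetry which exchanges $\cG$ with $\cG^*$, $\sS$ with $\sT$, and $\cT$ with its dual. It sends $(\ell,h,\tih,\tl)$ to $(\tih,\tl,\ell,h)$ and $\Omega$ to $-\Omega$. For an interior vertex $v$, the mirror of \eqref{gauss} is a product $J_v\in\ker t$ over the wedges around $v$. The \emph{2-flatness constraint} is $J_v=1$.

\begin{definition}\label{def:main}
Fix a set $S$ of interior vertices, and let
\[
\cZ=\{x\in\cZ_0:\ J_c=1\ \text{ for } c\in C,\quad J_v=1\ \text{ for } v\in S\}.
\]
The phase space of $\cT$ is the space of null leaves of $\Omega$ on $\cZ$.
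\end{definition}

We use leaves because the constraints are in general dependent. For $t=0$ we have $\sS=\sT$. With $S=\emptyset$ the list of constraints is then that of \cite{GLT}: identification of links and of edges, closure of faces, 1-flatness and 1-Gauss. The last of these is written in \cite{GLT} in fused variables. Both versions are the generator of $G_1$ transformations at a node (see Step 3 below), and we do not compare them term by term.

\subsection{The constraints are first class}

A \emph{gluing function} is a function $\chi\circ\sS$ with $\chi=0$ on $Q_E(\cB_0)$, or $\chi\circ\sT$ with $\chi=0$ on $Q_F(\cB_0)$. A \emph{constraint function} is a gluing function, or a function $\chi\circ J_c$ or $\chi\circ J_v$ with $c\in C$, $v\in S$ and $\chi(1)=0$.

\begin{lemma}\label{lem:Q}
$Q_F(\cB)$ is Lagrangian. $Q_E(\cB)$ is coisotropic, and on it $\Omega=\sum_{e\in E_\partial}\kappa_e^*\Omega$, with null space $\ker\kappa_*$.
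\end{lemma}
\begin{proof}
Let $k=\dim\fk$, so that $\dim\cB=2k$. Composable chains of $r$ atoms form a submanifold of $\cB^r$ of codimension $(r-1)k$. Fusion is a submersion from it to $\cB$, with fibres of dimension $(r-1)k$. By additivity, $\Omega$ is the pull-back of the form on $\cB$, so the chains are coisotropic and the fibres are the null directions. The units have dimension $k$ and $\Omega$ vanishes on them, so their preimage is Lagrangian.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $x\in\cZ_0$. If the restriction of $\chi$ to $Q_E(\cB_0)$ is a function of $\kappa$, then $X_{\chi\circ\sS}(x)$ is tangent to a curve $x\diamond n(\tau)$ with $n(\tau)\in Q_E(\cB)$. If $\chi$ vanishes on $Q_F(\cB_0)$, then $X_{\chi\circ\sT}(x)$ is tangent to a curve $m(\tau)\diamond x$ with $m(\tau)\in Q_F(\cB)$. These curves lie in $\cZ_0$.
\end{lemma}
\begin{proof}
Let $\dot n$ be the value of $X_{\chi\circ\sS}$ at the unit $\sS(x)$, and let $Y$ be $\Omega$-orthogonal to $Q_E(\cB)$ there. By Lemma \ref{lem:Q}, $Y$ is tangent to $Q_E(\cB)$ and $\kappa_*Y=0$. The same is then true of $\sS_*Y$ in $Q_E(\cB_0)$, so $\Omega(\dot n,Y)=-\dd\chi(\sS_*Y)=0$. Hence $\dot n$ is tangent to $Q_E(\cB)$. It also lies in $\ker\sT_*$, and $\sT:Q_E(\cB)\to Q_E(\cB_0)$ is a submersion at units. So $\dot n$ is tangent to a curve $n(\tau)$ in $Q_E(\cB)$ with target $\sS(x)$, and left invariance gives the claim. The point $x\diamond n(\tau)$ has target $\sT(x)$ and source in $Q_E(\cB_0)$. The second case is the same.
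\end{proof}

Fix $c\in C$. Let $L_F\subset(\cG^*)^{\cA_c}$ consist of the families whose product around each face is $1$. Let $L_E$ consist of those whose two entries on each edge are inverse to each other. The $\ell$-components of $Q_F(\cB)$ lie in $L_F$, and those of $Q_E(\cB)$ in $L_E$. Part (i) below is the usual gauge invariance of 2-holonomy, see \cite{Bul}.

\begin{lemma}\label{lem:cell}
Let $\ell\in(\cG^*)^{\cA_c}$ satisfy $\sT(\ell)\in L_F$ and $\sS(\ell)\in L_E$.
\begin{enumerate}
\item[(i)] $J_c(m\diamond\ell\diamond n)=J_c(\ell)$ for composable $m\in L_F$ and $n\in L_E$.
\item[(ii)] $J_c(\ell)=1$ if and only if $\ell=m\diamond n$ with $m\in L_F$ and $n\in L_E$.
\item[(iii)] In that case $\dd J_c(\dot m\diamond\dot n)=0$ for all composable $\dot m\in T_mL_F$ and $\dot n\in T_nL_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We can evaluate $n$ on edge paths. By the interchange law, $\beta_f$ becomes $\beta_f\diamond n(\partial f)$. Also $\lambda(\gamma)$ becomes $\sS(n(\gamma))$, whose conjugation action on $\ker\sT$ is that of $n(\gamma)=\lambda(\gamma)\diamond n(\gamma)$. So $J_c$ becomes $J_c\diamond n(\prod_f\gamma_f\,\partial f\,\gamma_f^{-1})=J_c$.

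(ii) If $\ell=m\diamond n$, then (i) shows that $J_c(\ell)$ is the value of $J_c$ on the unit $\sS(m)\in L_F$, which is $1$. Conversely, choose a rooted spanning tree of the graph of faces of the cell, and treat the faces from the leaves to the root. For a face $f$ other than the root, let $e$ be the edge it shares with its parent. Take $n\in L_E$ equal to the unit $\lambda$ on the other edges, and solve $\beta_f\diamond n(\partial f)=1$ for its entry on $e$. That entry has the required target, since $\sS(\beta_f)=\lambda(\partial f)$. Replacing $\ell$ by $\ell\diamond n$ sets $\beta_f=1$ and affects no other face except the parent. At the end only the root face is left, and it is trivial by (i). Thus $\ell\diamond n'\in L_F$ for some $n'\in L_E$, and we compose with the vertical inverse of $n'$.

(iii) The identity $J_c(m\diamond n)=1$ holds in any 2-group. Apply it to the tangent 2-group $T\cG^*$.
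\end{proof}

By (ii), $\cZ$ does not depend on the choices made in \eqref{gauss}. The mirror of the lemma holds for $J_v$.

\begin{theorem}\label{thm:first}
For every Lie 2-bi-algebra and every $\cT$ and $S$, the Poisson bracket of any two constraint functions vanishes on $\cZ$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:gauge} and \ref{lem:cell}(i), the Hamiltonian vector of a gluing function is tangent to a curve in $\cZ_0$ along which all $J_c$ and $J_v$ are constant. This settles the brackets involving a gluing function.

Let $H=\chi\circ J_c$ and $x\in\cZ$. It remains to show that $X_H(x)$ annihilates every $J_{c'}$ and every $J_v$ with $v\in S$, since the brackets among the $J_v$ then follow by mirror symmetry. Write $\ell=m\diamond n$ as in Lemma \ref{lem:cell}, and $\dd H=\sum_a\la\zeta_a,\Delta\ell_a\ra$ with $\zeta_a\in\fG$.

\emph{Splitting the generator.} Identify tangent spaces of $\cG^*$ with $\fG^*$ by right translation. The linear form $\sum_a\la\zeta_a,X_a\diamond Y_a\ra$ is defined on composable pairs $(X,Y)$. By Lemma \ref{lem:cell}(iii) it vanishes on those in $T_mL_F\oplus T_nL_E$. It therefore extends to a form $\sum_a(\la\mu_a,X_a\ra+\la\nu_a,Y_a\ra)$, with $\mu_a,\nu_a\in\fG$, which vanishes on all of $T_mL_F\oplus T_nL_E$.

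Consider the triples in $\fG^3$ such that $\la\zeta,X\diamond Y\ra=\la\mu,X\ra+\la\nu,Y\ra$ for all composable $X,Y\in\fG^*$. They form a space of dimension $\dim\fk+\dim\g_2$. By \eqref{mult} it contains the triples $(\mu\diamond\nu,\mu,\nu)$, which have the same dimension. Hence
\[
\zeta_a=\mu_a\diamond\nu_a,\qquad \zeta_a'=\mu_a'\diamond\nu_a',\qquad
\mu_a'=\pr_\fG\Ad_{m_a}^{-1}\mu_a,\quad \nu_a'=\pr_\fG\Ad_{n_a}^{-1}\nu_a .
\]
The second equality holds because $\Ad$ and $\pr_\fG$ respect $\diamond$.

For consecutive atoms $i,i+1$ of a face, the variation $(m_ie^{\tau Z},e^{-\tau Z}m_{i+1})$ stays in $L_F$ for all $Z\in\fG^*$. Therefore $\mu_i'=\mu_{i+1}$. The same argument applies to the two atoms on an edge. So there are elements $\mu_{v,f},\nu_{v,e}\in\fG$ such that, for $a=(e,f)$ running from $v$ to $v'$,
\[
\mu_a=\mu_{v,f},\qquad\mu'_a=\mu_{v',f},\qquad\nu_a=\nu_{v,e},\qquad\nu'_a=\nu_{v',e}.
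\]

\emph{Nodes.} By \eqref{flow}, $\dot\ell_a=\dot m_a\diamond\dot n_a$ with
\[
\dot m_a=\mu_{v,f}\,m_a-m_a\,\mu_{v',f},\qquad \dot n_a=\nu_{v,e}\,n_a-n_a\,\nu_{v',e}.
\]
These variations telescope in the products defining $L_F$ and $L_E$, so $\dot m$ and $\dot n$ are tangent to them. Thus $J_c$ is annihilated by Lemma \ref{lem:cell}(iii). The $\tl_a$ and the atoms outside $\cA_c$ do not move, so the other $J_{c'}$ are annihilated too.

\emph{Vertices.} Let $v\in S$ be a vertex of the cell, since otherwise the variables in $J_v$ do not move. By the mirror of Lemma \ref{lem:cell}(ii), the $\cG$-variables at $v$ can be written $\hat m\diamond\hat n$, where $\hat m$ depends only on the oriented link and $\hat n$ has product $1$ around each wedge. By \eqref{flow}, the variable of the atom $(e,f)\in\cA_c$, oriented away from $c$, varies by $(\mu_{v,f}\,\hat m)\diamond(\nu_{v,e}\,\hat n)$. The first factor still depends only on the link. The boundary of the wedge dual to $e$ enters and leaves $c$ once, so $\nu_{v,e}$ cancels from the product of the second factors. The mirror of Lemma \ref{lem:cell}(iii) shows that $J_v$ is annihilated.
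\end{proof}

\subsection{Triangulation phase space}

We now compute the reduction. From here on we assume that the matched pair is \emph{complete}, meaning that the product $G_1\times G_2\to K$ is a diffeomorphism.

\paragraph{The image of the $t$-map.}
By Lemma \ref{lem:sigma}, $\fn=\sigma(\fk^*)$ is an ideal of $\fk$. It carries the $K$-invariant non-degenerate pairing $\la\sigma\alpha,\sigma\alpha'\ra_\fn=\alpha(\sigma\alpha')$. It is the direct sum of the isotropic subalgebras $\fn_1=t(\g_2^*)$ and $\fn_2=t^T(\g_1^*)$. Let $N\subset K$ and $N_i\subset G_i$ be the corresponding connected normal subgroups, and put
\[
\bar K=K/N,\qquad \bar G_i=G_i/N_i .
\]
All these groups are simply connected. We have $\fz=\bar\fk^*$ and $\ker t^T=\bar\g_1^*$. The maps $\sS$ and $\sT$ induce the same map $q:\cD\to\bar K$, and $(\sS,\sT):\cD\to K\times_{\bar K}K$ is a principal $\fz$-bundle.

\begin{lemma}\label{lem:complete}
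The factorizations $N=N_1N_2$, $\bar K=\bar G_1\bar G_2$ and $\cD=\cG\,\cG^*$ are global and unique, so that $\cB=\cD$ and $\cB_0=K$. Each coset of $N$ carries a symplectic form $\omega$ such that
\begin{equation}\label{leaf}
\Omega=\sT^*\omega-\sS^*\omega\quad\text{on each fibre of }q.
\end{equation}
There is a 1-form $\theta$ on $K$ with $\dd\theta=\omega$ on every coset.
\end{lemma}
\begin{proof}
The set $N_1N_2$ is open in $N$ because $\fn=\fn_1\oplus\fn_2$, and it is closed in $K$ by completeness. So it equals $N$, and the factorization of $\bar K$ follows. For $g\in\cD$, the factors of $\sS(g)$ and $\sT(g)$ then agree modulo $N_1$ and $N_2$. They are therefore the sources and targets of some $\tih\in\cG$ and $\tl\in\cG^*$, unique up to $\ker t$ and $\ker t^T$. Since $\tih^{-1}g\,\tl^{-1}\in\fz=\ker t\oplus\ker t^T$, exactly one choice gives $g=\tih\tl$.

On a coset of $N$, the Maurer--Cartan forms of $\lambda,u,\tilde u,\tilde\lambda$ take values in $\fn$. Define $\omega$ by \eqref{Omega} with the pairing $\la\,,\ra_\fn$. The derivation of \eqref{coframe} applies and shows that $\omega$ is non-degenerate. When $\sS X,\sS Y\in\fn$, we have $\la X,Y\ra=\la\sT X,\sT Y\ra_\fn-\la\sS X,\sS Y\ra_\fn$, which gives \eqref{leaf}.

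Since $\cD$ is simply connected, $\Omega=\dd\Theta$. Over a small open set of $\bar K$, choose a smooth map $\psi$ from $K$ to $\cD$ with $\sT\psi=\mathrm{id}$ and $\sS\psi$ constant on cosets. By \eqref{leaf}, $\dd\psi^*\Theta=\omega$ on cosets. Patching these 1-forms with a partition of unity on $\bar K$ gives $\theta$.
\end{proof}

On the coset $N$ itself, $\omega$ is the form of the Heisenberg double of the Manin triple $(\fn,\fn_1,\fn_2)$.

\paragraph{The moduli space.}
Let $R=\mathrm{Hom}(\pi_1M,\bar K)$ and
\[
\widetilde\cM=R\times(\bar K/\bar G_1)^{V\setminus S}\times(\bar K/\bar G_2)^{F_\partial}.
\]
After choosing a lift of each cell to the universal cover, we regard a point of $\widetilde\cM$ as a representation $\rho$ together with $\rho$-equivariant families of cosets $o_v$ and $o_f$. A coset of $\bar G_1$ and a coset of $\bar G_2$ meet in exactly one point, which we denote $\phi(o,o')\in\bar K$. If the chain of atoms of a boundary edge $e$ runs from the corner $(v,f)$ to the corner $(v',f')$, define
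\[
\bar\kappa_e=\phi(o_v,o_f)^{-1}\phi(o_{v'},o_{f'}),
\]
using adjacent lifts. This function is invariant under the diagonal action of $\bar K$.

An open $\bar K$-invariant set $U\subset\widetilde\cM$ is called \emph{regular} if:
\begin{itemize}
\item[(R1)] near each $\rho$ occurring in $U$, the set $R$ is a submanifold of a power of $\bar K$, with tangent space the space of cocycles $Z^1(\pi_1M,\bar\fk)$;
\item[(R2)] $\bar K$ acts properly on $U$, with finite stabilizers which are all conjugate.
\end{itemize}
Condition (R1) always holds if $\pi_1M$ is trivial or free. Condition (R2) always holds if $\partial M\neq\emptyset$, since $\bar K$ acts simply transitively on $\bar K/\bar G_1\times\bar K/\bar G_2$. The quotient $\cM=U/\bar K$ is a manifold. With $\vartheta$ the Liouville form of $T^*\cM$, set
\begin{equation}\label{model}
\cP=\big\{(p,(k_e))\in T^*\cM\times K^{E_\partial}:\ k_eN=\bar\kappa_e(p)\big\},\qquad
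\Omega_\cP=\dd\vartheta-\sum_{e\in E_\partial}k_e^*\,\dd\theta .
\end{equation}
Here $\bar\kappa_e$ is evaluated at the base point of $p$. This is a minimal coupling form in the sense of \cite{St}, and it is symplectic. Indeed, pairing a null vector with the cotangent fibres shows that it has no component along $\cM$. Pairing it with the cosets then shows that it fixes the $k_e$, and finally it fixes $p$.

\begin{theorem}\label{thm:main}
Assume that the matched pair is complete, and let $U$ be regular. There is a natural map $\cZ\to\widetilde\cM/\bar K$, and the preimage $\cZ_U$ of $\cM$ is a coisotropic submanifold of $\cD^\cA$. There is a surjective submersion $\Psi:\cZ_U\to\cP$ over $\cM$, with connected fibres, such that
\[
\Psi^*\Omega_\cP=\Omega|_{\cZ_U},\qquad k_e(\Psi(x))=\kappa_e(\sS(x)).
\]
In particular, the phase space of $\cT$ over $\cM$ is $(\cP,\Omega_\cP)$.
\end{theorem}

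\begin{proof}
We will use the following fact twice. On a fibre bundle whose fibres are connected with $H^1(\,\cdot\,;\mathbb R)=0$, a fibrewise closed 1-form is the fibrewise differential of a smooth function. To see this, integrate from local sections and patch with a partition of unity on the base.

\smallskip
\emph{Step 1: flat connections.}
The sets $Q_E$ and $Q_F$ make sense for $\bar K$ too, and $q$ maps $\cZ_0$ to $\bar Q=Q_E(\bar K)\cap Q_F(\bar K)$. Consider the 2-complex whose vertices are the corners, whose 1-cells are the copies of edges and links between them, and whose 2-cells are the ribbons and the copies of faces and wedges. It is the 2-skeleton of $\bigcup\tau\times\tau^*$, where $\tau$ runs over the cells other than boundary edges and boundary vertices, and $\tau^*$ is the dual cell. This union is $M$ minus a neighbourhood of the boundary 1-skeleton, so the complex has fundamental group $\pi_1M$.

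A point of $\bar Q$ is a flat connection on this complex, with values in $\bar G_2$ on edges and in $\bar G_1$ on links. On the universal cover its holonomies are $\phi_{v,c}^{-1}\phi_{v',c'}$, for a $\rho$-equivariant family of frames $\phi_{v,c}\in\bar K$ which is unique up to left multiplication. The conditions on edges and links say that $o_c=\phi_{v,c}\bar G_2$ does not depend on $v$ and that $o_v=\phi_{v,c}\bar G_1$ does not depend on $c$. Conversely, $\phi_{v,c}=\phi(o_v,o_c)$. Hence
\begin{equation}\label{Qbar}
\bar Q\cong\big(\widetilde\cM\times(\bar K/\bar G_2)^C\times(\bar K/\bar G_1)^S\big)/\bar K .
\end{equation}
This defines the map of the theorem. Under it, $\kappa_e$ modulo $N$ is $\bar\kappa_e$.

Normalize one frame to $1$. Then both directions of \eqref{Qbar} are given by products and factorizations, so they are smooth and apply equally to the tangent group $T\bar K$. By (R1), the part $B$ of $\bar Q$ over $\cM$ is a submanifold, and
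\begin{equation}\label{clean}
TB=TQ_E(\bar K)\cap TQ_F(\bar K).
\end{equation}
By (R2), $B\to\cM$ is a fibre bundle. Its fibre is the quotient of $\bar G_1^C\times\bar G_2^S$ by a free action of a finite group.

\smallskip
\emph{Step 2: reduction by the gluing constraints.}
Let $\Gamma=\Gamma_1\Gamma_2$ be one of $\cD=\cG\,\cG^*$, $K$ and $\bar K$. The sets $Q_F(\Gamma)$ and $Q_E(\Gamma)$ are products over faces and edges. Solving the ribbon equations one after the other, a factor with $r$ atoms is
\[
\Gamma_1\times\Gamma_2^{r-1}\ \ \text{(face)},\qquad
\Gamma_2\times\Gamma_1^{r-1}\ \ \text{(interior edge)},\qquad
\Gamma\times\Gamma_1^{r-1}\ \ \text{(boundary edge)}.
\]
In the last case the first coordinate is $\kappa_e$. These coordinates are compatible with $\sS$, $\sT$ and $q$.

It follows that $W=Q_E(K)\times_BQ_F(K)$ is a bundle over $B$ whose fibre is a product of copies of $N_1$ and $N_2$. The set $\cZ_B=\cZ_0\cap q^{-1}(B)$ is a principal $\fz^\cA$-bundle over $W$, so $\cZ_B\to B$ has simply connected fibres. By \eqref{clean}, the conormal space of $\cZ_B$ is spanned by differentials of gluing functions. So $\cZ_B$ is coisotropic by Lemma \ref{lem:gauge}.

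In the coordinates above, $\sT$ maps each $\sS$-fibre of $Q_F(\cD)$ submersively onto a fibre of $Q_F(K)\to Q_F(\bar K)$, and likewise for $Q_E$. So Lemma \ref{lem:Q} and \eqref{leaf} show that the sum of the forms $\omega$ vanishes on the fibres of $Q_F(K)$, and equals $\sum\kappa_e^*\omega$ on those of $Q_E(K)$. Write $k_e=\kappa_e\circ\sS$. By \eqref{leaf} again, $\Omega=-\sum k_e^*\omega$ on the fibres of $\cZ_B\to B$.

Let $\Theta$ be a primitive of $\Omega$ on $\cD^\cA$. Then $\Theta+\sum k_e^*\theta$ is closed along these fibres. After subtracting the differential of a function, it vanishes along them. It is then $p^*\vartheta$ for a map $p:\cZ_B\to T^*B$ over $B$, and
\begin{equation}\label{pullback}
\Omega|_{\cZ_B}=p^*\dd\vartheta-\sum k_e^*\dd\theta .
\end{equation}
Let $\cP_B$ be the space \eqref{model} with $B$ in place of $\cM$, and let $\Phi=(p,(k_e)):\cZ_B\to\cP_B$.

Let $\chi$ be a function on $\bar K^\cA$. The form $\xi$ descends to a coframe $\bar\xi$ on $\bar K$, so $\dd\chi=\sum_az_a(\bar\xi_a)$ with $z_a\in\fz$. By \eqref{kernels} and \eqref{coframe}, the Hamiltonian vector field $X$ of $\chi\circ q$ is left multiplication by $(z_a)$. It fixes $q$ and the $k_e$, so contracting \eqref{pullback} with $X$ gives $X(p)=-\dd\chi|_{TB}$. Thus $p$ is affine on each $\fz^\cA$-orbit, and maps it onto a cotangent fibre.

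Hence $\cZ_B\to T^*B\times_BW$ is an affine bundle. Moreover $T^*B\times_BW\to\cP_B$ is a bundle whose fibre is a product of copies of $N_1$ and $N_2$. So $\Phi$ is a surjective submersion with connected fibres. By \eqref{pullback}, these fibres are the null leaves of $\cZ_B$.

\smallskip
\emph{Step 3: the closure constraints are affine in $p$.}
For $c\in C$ and $\epsilon\in\bar\g_1$, put $H=\epsilon(J_c)$ on $\cZ_B$. By Lemmas \ref{lem:gauge} and \ref{lem:cell}(i), $H$ descends to $\cP_B$ and commutes with all functions of the $k_e$. Extend $H$ to a constraint function $\chi\circ J_c$, with generators $\zeta_a$ as before.

The classes $\bar\lambda\in\bar G_2$ form a flat connection on the boundary sphere of the cell. Let $\bar\lambda_v$ be its holonomy from $v_0$ to $v$. If $a\in\cA_c$ starts at $v$, multiplying $\ell_a$ on the left by $z\in\ker t^T$ adds $\Ad_{\bar\lambda_v}z$ to $J_c$. By \eqref{kernels},
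\[
q_*\zeta_a=\epsilon^v:=\pr_{\bar\g_1}\Ad_{\bar\lambda_v}^{-1}\epsilon .
\]
So $X_H$ projects to the variation $\dot\phi_{v,c}=-\phi_{v,c}\,\epsilon^v$ of the frames at $c$. This is the $\bar G_1$ transformation at the node. It fixes every $o_v$, and it moves $o_c=\phi_{v_0,c}\bar G_2$ by $-\phi_{v_0,c}\,\epsilon$. Call this vector field $\epsilon_c$. Together with the mirror fields at the vertices of $S$, these fields trivialize the vertical bundle of $B\to\cM$.

On $\cP_B$, the projection of $X_H$ to $B$ is $\partial H/\partial p$. Therefore $H=p(\epsilon_c)+j$, where $j$ does not depend on $p$. Since $\epsilon_c$ preserves the $\bar\kappa_e$, the flow of $p(\epsilon_c)$ is the cotangent lift of $\epsilon_c$ at fixed $k_e$. So $j$ also commutes with all functions of the $k_e$. As $\omega$ is non-degenerate and the cosets are connected, $j$ is a function on $B$. The same holds for the $J_v$.

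The functions $j$ are linear in $\epsilon$, so they define a 1-form $j$ along the fibres of $B\to\cM$. We have shown that
\[
\cZ_U=\Phi^{-1}\{p+j=0\ \text{ on vertical vectors}\}.
\]
These equations are independent. So $\cZ_U$ is a submanifold whose conormal space is spanned by differentials of constraint functions. It is coisotropic by Theorem \ref{thm:first}.

\smallskip
\emph{Step 4: reduction by the closure constraints.}
For vertical vector fields $X$ and $X'$ on $B$,
\[
\{(p+j)(X),(p+j)(X')\}=(p+j)([X,X'])+\dd j(X,X').
\]
By Theorem \ref{thm:first}, $j$ is therefore closed along the fibres of $B\to\cM$. These fibres are connected with finite fundamental group, so $j$ is the fibrewise differential of a function $\chi$ on $B$. The shift $p\mapsto p+\dd\chi$ is a symplectomorphism of $\cP_B$. After it, the constraints say that $p$ is pulled back from $T^*\cM$, so they define $B\times_\cM\cP$. On this set the symplectic form is the pull-back of $\Omega_\cP$, and the projection to $\cP$ has connected fibres. Composing $\Phi$, the shift and this projection gives $\Psi$.
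\end{proof}

The map $\Psi$ depends on the primitives chosen in the proof. The leaf space, its projection to $\cM$ and the functions $k_e$ do not.

\begin{corollary}[Change of triangulation]\label{cor:pachner}
The phase space over $\cM$ depends on $\cT$ only through the boundary decomposition and the number of interior vertices outside $S$. For $S=\emptyset$ it is invariant under the 2--3 Pachner move. If $S$ contains all interior vertices, it is independent of the interior of $\cT$.
\end{corollary}
\begin{proof}
These data determine $\widetilde\cM$ and the maps $\bar\kappa_e$, and hence \eqref{model}.
\end{proof}

\begin{corollary}[Edge variables]\label{cor:edges}
A function of the interior edge variables that descends to $\cP$ is a function on $\cM$, so all such functions commute. The variable $\lambda_e\in G_2$ of a boundary edge, seen from the boundary node where its chain starts, descends to $\cP$. For functions of $\lambda_e$ with right differentials $\alpha,\alpha'\in\g_2^*$,
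\begin{equation}\label{edgebracket}
\{\chi,\chi'\}(\lambda_e)=-\alpha'\big(\Ad_{\lambda_e}\,\pr_{\g_2}\Ad_{\lambda_e}^{-1}\,t\alpha\big).
\end{equation}
The linearization of this bracket at the identity is the Lie bracket of $\g_2^*$.
\end{corollary}
\begin{proof}
By Step 2, along a fibre of $\Phi$ the interior edge factors of $\sS(x)$ take all values with a given image in $Q_E(\bar K)$. So the function depends only on $q(x)\in B$, and being constant on the fibres of $\Psi$ it is a function on $\cM$. Next, $\lambda_e$ is the first factor of $k_e\in G_2G_1$. Applying $\sS$ to \eqref{flow} with $\zeta=(-t\alpha,\alpha)$ gives \eqref{edgebracket}. At $\lambda_e=e^X$, the first order term is $\alpha'([X,t\alpha])=[\alpha,\alpha'](X)$.
\end{proof}

\section{Examples}\label{sec:ex}

\paragraph{Polyhedron.}
Let $\cT$ be a single polyhedron with $n_0$ vertices, $n_1$ edges and $n_2$ faces. All of $\widetilde\cM$ is regular, so the whole constraint set is smooth, and $\cM\cong\bar G_2^{\,n_0-1}\times\bar G_1^{\,n_2-1}$. Each edge adds $\dim N=2\,\mathrm{rk}\,t$ dimensions. Euler's relation gives
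\[
\dim\cP=2(n_0-1)\dim G_2+2(n_2-1)\dim G_1 ,
\]
independently of $t$. For a tetrahedron this is $6\dim K$. Switching on $t$ thus trades cotangent directions for Heisenberg doubles on the edges.

\paragraph{Closed manifolds.}
If $\partial M=\emptyset$, then $\cP=T^*\cM$. This is also the phase space of the skeletal 2-group defined by the matched pair $(\bar\g_1,\bar\g_2)$, so only the kernel and cokernel of $t$ are visible. For $S=V$, $\cP$ is the cotangent bundle of the regular moduli space of flat $\bar K$-connections, which is the reduced phase space of BF theory for $\bar K$. With $t=0$, this is a classical counterpart of the relation between BF and BFCG amplitudes conjectured in \cite{GLT}.

\paragraph{An arbitrary crossed module.}
Any infinitesimal crossed module $\partial:\fh\to\g$ can decorate $\cT$. Take $\g_2=\g$, $\g_1^*=\fh$ and $t^T=-\partial$, with zero brackets and trivial action in the dual crossed module. Then $K=\fh^*\rtimes G$ is complete, and $\bar\fk=(\ker\partial)^*\rtimes\mathrm{coker}\,\partial$. Both theorems therefore apply to all the crossed modules of BFCG theory, with simply connected groups.

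\paragraph{Invertible $t$-map.}
By Lemma \ref{lem:sigma}, a Manin triple $(\fk,\g_1,\g_2)$ defines a Lie 2-bi-algebra, with $\sigma$ the inverse of its pairing. Then $\bar K$ is trivial. In the complete case, for every $M$,
\[
\cP=K^{E_\partial}
\]
is a product of Heisenberg doubles. It is the phase space of the Poisson--Kitaev model \cite{Sp} on the boundary graph. For $\mathrm{SL}(2,\mathbb C)=\SU(2)\,\mathrm{AN}$, the decorations of edges, faces, links and wedges are all non-abelian.

\paragraph{Discrete lengths.}
Take $G_2^*=G_1=\SU(2)$ and $t=\mathrm{id}$, so that edges carry vectors in $G_2=\mathbb R^3$. This realizes the choice of $G_2^*$ suggested in \cite{GLT}. We get $\cP=(T^*\SU(2))^{E_\partial}$, and \eqref{edgebracket} reads $\{\lambda_e^i,\lambda_e^j\}=\epsilon^{ij}{}_k\lambda_e^k$. In the standard quantization on $L^2(\SU(2)^{E_\partial})$, the squared length of a boundary edge is a Casimir operator. Its eigenvalues are $\hbar^2j(j+1)$ with $j\in\frac12\mathbb N$. By Corollary \ref{cor:edges}, the length of an interior edge is not an observable in this model. So discrete lengths do appear, but only on the boundary.

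\paragraph{4-simplex boundary.}
The Euclidean $\kappa$-deformation has $t=0$ and $K=\mathrm{Spin}(4,1)$, with $G_1=\mathrm{Spin}(4)$ and $G_2=\mathrm{AN}$. It is complete by the Iwasawa decomposition, and $K/G_1$ is the hyperbolic space $\mathbb H^4$. Let $\cT$ be the boundary of a 4-simplex and $S=\emptyset$. The quintuples of points of $\mathbb H^4$ not contained in a hyperplane form a regular set, with stabilizer $\{\pm1\}$. So $\cP$ is the cotangent bundle of the space of non-degenerate labelled hyperbolic 4-simplices, up to orientation preserving isometry. The ten edge lengths are coordinates on each of its two components.

\section{Conclusion}

A non-trivial $t$-map can be included in the 2-group phase space by gluing edges at the source and links at the target. The constraints are always first class. In the complete case the reduction is explicit: the kernel and cokernel of $t$ give a cotangent bundle, and its image gives Heisenberg doubles on the boundary edges. Some questions remain open.

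\paragraph{Incomplete matched pairs.}
Theorem \ref{thm:first} needs no factorization hypothesis, and so covers the Lorentzian $\kappa$-Poincar\'e 2-group. It gives a coisotropic submanifold wherever the constraints intersect cleanly. We have not described the global leaf space in that case.

\paragraph{Singular configurations.}
Theorem \ref{thm:main} says nothing about points where (R1) or (R2) fails. These include singular representations and, on closed manifolds, configurations with continuous stabilizers. We expect a stratified space there.

\paragraph{Simplicity constraints and quantization.}
We have not imposed simplicity constraints, and we have only quantized one example, after reduction. Corollary \ref{cor:edges} shows that, within this model, non-commutative lengths in the bulk would require giving up part of the gauge symmetry. It would be interesting to know whether simplicity constraints have this effect.

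\begin{thebibliography}{99}
\bibitem{AM} A.~Yu.~Alekseev and A.~Z.~Malkin, \emph{Symplectic structures associated to Lie--Poisson groups}, Commun. Math. Phys. 162 (1994) 147.
\bibitem{Alv} D.~\'Alvarez, \emph{Poisson groupoids and moduli spaces of flat bundles over surfaces}, arXiv:2106.11078.
\bibitem{ADGRT} S.~K.~Asante, B.~Dittrich, F.~Girelli, A.~Riello and P.~Tsimiklis, \emph{Quantum geometry from higher gauge theory}, Class. Quantum Grav. 37 (2020) 205001.
\bibitem{BSZ} C.~Bai, Y.~Sheng and C.~Zhu, \emph{Lie 2-bialgebras}, arXiv:1109.1344.
\bibitem{Bul} A.~Bullivant, M.~Cal\c{c}ada, Z.~K\'ad\'ar, J.~Faria Martins and P.~Martin, \emph{Higher lattices, discrete two-dimensional holonomy and topological phases in (3+1)D with higher gauge symmetry}, arXiv:1702.00868.
\bibitem{CF} A.~S.~Cattaneo and G.~Felder, \emph{Coisotropic submanifolds in Poisson geometry and branes in the Poisson sigma model}, Lett. Math. Phys. 69 (2004) 157.
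\bibitem{Chen} H.~Chen, \emph{Combinatorial quantization of 4d 2-Chern-Simons theory I: the Hopf category of higher-graph operators}, arXiv:2501.06486.
\bibitem{CG} H.~Chen and F.~Girelli, \emph{(2-)Drinfel'd double and (2-)BF theory}, arXiv:2201.13366.
\bibitem{CSX1} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{Weak Lie 2-bialgebras}, J. Geom. Phys. 68 (2013) 59.
\bibitem{CSX2} Z.~Chen, M.~Sti\'enon and P.~Xu, \emph{Poisson 2-groups}, J. Differential Geom. 94 (2013) 209.
\bibitem{CDW} A.~Coste, P.~Dazord and A.~Weinstein, \emph{Groupo\"\i des symplectiques}, Publ. D\'ep. Math. Lyon (1987).
\bibitem{GLT} F.~Girelli, M.~Laudonio and P.~Tsimiklis, \emph{Polyhedron phase space using 2-groups: $\kappa$-Poincar\'e as a Poisson 2-group}, arXiv:2105.10616.
\bibitem{GPP} F.~Girelli, H.~Pfeiffer and E.~M.~Popescu, \emph{Topological higher gauge theory: from BF to BFCG theory}, arXiv:0708.3051.
\bibitem{GT} F.~Girelli and P.~Tsimiklis, \emph{Discretization of 4d Poincar\'e BF theory: from groups to 2-groups}, arXiv:2105.01817.
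\bibitem{HN} J.~Hilgert and K.-H.~Neeb, \emph{Structure and Geometry of Lie Groups}, Springer, 2012.
\bibitem{Lan} S.~Langenscheidt, \emph{Chern-Simons corner phase spaces in BF-BB theories}, arXiv:2603.03429.
\bibitem{LM} D.~Li-Bland and E.~Meinrenken, \emph{Dirac Lie groups}, Asian J. Math. 18 (2014) 779.
\bibitem{LW} J.-H.~Lu and A.~Weinstein, \emph{Groupo\"\i des symplectiques doubles des groupes de Lie--Poisson}, C. R. Acad. Sci. Paris 309 (1989) 951.
\bibitem{MOV} A.~Mikovi\'c, M.~A.~Oliveira and M.~Vojinovi\'c, \emph{Hamiltonian analysis of the BFCG theory for a strict Lie 2-group}, arXiv:1610.09621.
\bibitem{Sp} A.~Spies, \emph{Poisson-geometric analogues of Kitaev models}, arXiv:2002.10285.
\bibitem{St} S.~Sternberg, \emph{Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang--Mills field}, Proc. Natl. Acad. Sci. USA 74 (1977) 5253.
\end{thebibliography}

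\end{document}
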